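\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,url}

\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{qu}[equation]{Question}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\title[Rational points over finite intersections]{Rational points over finite intersections of henselian and real closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a field which is the intersection of finitely many henselian or real closed subfields of its separable closure. We show that smooth proper geometrically integral varieties over $K$ satisfy the Hasse principle with respect to the henselizations and the real closures of $K$. If the given fields induce distinct topologies on $K$, then these fields alone suffice, and weak approximation holds. Results of this kind were known for places with locally compact completions and for fields chosen at random. We deduce that every hereditarily pythagorean field carries a henselian valuation with pseudo real closed residue field. M.~Ziegler showed that the theories of pythagorean fields and of euclidean fields are undecidable. We show that the theories of hereditarily pythagorean fields and of hereditarily euclidean fields are decidable.

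\medskip\noindent
{\sc Classification (MSC 2020):} 12E30, 12D15, 12J10, 12L05, 14G12
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field with separable closure $K^{s}$ and absolute Galois group $G_{K}$. As in \cite{Ja91}, we call an intermediate field of $K^{s}/K$ a \emph{local extension} of $K$ if it is real closed or is equipped with a nontrivial henselian valuation. Assume that
$$K=E_{1}\cap\dots\cap E_{n}$$
for local extensions $E_{1},\dots,E_{n}$, or equivalently, that $G_{K}$ is generated by $G_{E_{1}},\dots,G_{E_{n}}$. This is the case, for example, when $K$ is algebraically maximal with respect to $n$ given orderings. We consider the problem of whether the existence of a rational point on a variety over such a field can be decided locally.

For independent valuations, B.~Heinemann \cite{He85} showed that the $E_{i}$ are henselizations of $K$. Local-global principles for arbitrary varieties have been obtained in two main situations. If one starts with real closures or $p$-adic closures of a countable hilbertian field and replaces them by random conjugates, then the principle holds for their intersection with probability one, by M.~Jarden \cite{Ja82} and by I.~Efrat and M.~Jarden \cite{EJ90}. If the completions at the given places are locally compact, then it holds for all conjugates, by the theorem on totally split points of L.~Moret-Bailly \cite{MB89}, B.~Green, F.~Pop and P.~Roquette \cite{GPR95} and F.~Pop \cite{Po96}. For general places it is known that $K$ is large \cite{Po10}. Approximation theorems were proved by W.~Johnson \cite{Jo22} when all but one of the fields are algebraically closed, and by S.~Montenegro and S.~Rideau-Kikuchi \cite{MR25} for fields which are assumed to satisfy a local-global principle. To our knowledge, the problem has remained open for arbitrary intersections. It is pointed out in the introduction of \cite{Ja91} that little was known even about their Galois groups.

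In this article, we solve the problem without any restriction on the characteristic, the residue fields, the value groups or the position of the $E_{i}$ in $K^{s}$. We show that a smooth proper geometrically integral $K$-variety has a rational point as soon as it has a point in every henselization and in every real closure of $K$ (Theorem~\ref{hasse}). If the $E_{i}$ induce distinct topologies on $K$, we show that $X(K)$ is dense in $X(E_{1})\times\dots\times X(E_{n})$ for every smooth geometrically integral $K$-variety $X$ (Theorem~\ref{approximation}). As in \cite{MB89} and \cite{GPR95}, we construct a function with many local zeros at each place and approximate these functions simultaneously. In our generality one cannot make all the zeros local, because totally split points need not exist (Example~\ref{counter}). However, the number of exceptional zeros can be bounded independently of the degree of the function. For large degree, some zero is then rational over all of $E_{1},\dots,E_{n}$, and hence over $K$.

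Our main application concerns sums of squares. A real field is \emph{pythagorean} if every sum of squares in it is a square, and \emph{euclidean} if for every element $x$ one of $\pm x$ is a square. It is \emph{hereditarily} pythagorean, respectively euclidean, if all its finite real extensions have the corresponding property. These fields have been studied since \cite{PZ75}, \cite{Br76} and \cite{Be78}. By a result of E.~Becker \cite{Be78}, a real field $K$ is hereditarily pythagorean if and only if every sum of squares in $K(X)$ is a sum of two squares. While the theory of real closed fields is decidable by Tarski's theorem, M.~Ziegler \cite{Zi82} showed that the theories of pythagorean and of euclidean fields are undecidable. For the hereditary classes, we know of decidability results only for subclasses, notably for henselian fields with real closed residue field (see \cite{DF96}) and for existentially closed fields with two orderings \cite{vdD78}. We show that a field is hereditarily pythagorean if and only if it carries a henselian valuation whose residue field $k$ is real and pseudo real closed with $G_{k(\sqrt{-1})}$ procyclic (Theorem~\ref{structure}). This strengthens the theorem of L.~Br\"ocker \cite{Br76}, which provides a residue field with at most two orderings. We conclude that the theories of hereditarily pythagorean and of hereditarily euclidean fields are decidable (Theorem~\ref{decidable}).

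\section{Preliminaries}

For a valuation $v$ on a field $K$, we write $\mathcal{O}_{v}$, $\Gamma_{v}$, $\kappa_{v}$ and $K_{v}^{h}$ for its valuation ring, value group, residue field and henselization. When we speak of the henselizations of $K$, we mean those at nontrivial valuations. The coarsenings of $v$ correspond to the convex subgroups of $\Gamma_{v}$. If $w$ is a coarsening of $v$, then $v$ is henselian if and only if $w$ and the valuation induced by $v$ on $\kappa_{w}$ are both henselian \cite[Corollary 4.1.4]{EP}. A field is dense in its henselization at a valuation of rank one, and in its real closure at an archimedean ordering. A henselian valuation ring of a real field is convex for every ordering; see \cite[Section 4.3]{EP}. Subgroups of profinite groups are understood to be closed.

We endow a local extension $E$ of $K$ with the topology of its ordering or of its given valuation. Since $E/K$ is algebraic, the induced topology on $K$ is that of the restricted ordering or valuation. For a $K$-variety $X$, the set $X(E)$ inherits a topology from $E$. We will use the following two standard facts.

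\begin{prop}\label{implicit}
Let $E$ be a real closed field or a field with a nontrivial henselian valuation. An \'etale morphism of $E$-varieties induces a local homeomorphism on $E$-points. In particular, if $X$ is a smooth irreducible $E$-variety, then every nonempty open subset of $X(E)$ is Zariski dense in $X$.
\end{prop}
\begin{proof}
This is the implicit function theorem; see \cite[Section 7]{PZ78} and \cite[Section 9]{GPR95}.
\end{proof}

\begin{prop}\label{stone}
Let $\tau_{1},\dots,\tau_{n}$ be distinct topologies on $K$, each given by an ordering or by a nontrivial valuation. Let $N\in\mathbb{N}$ and let $W_{i}\subseteq K^{N}$ be nonempty and $\tau_{i}$-open for $1\leq i\leq n$. Then $W_{1}\cap\dots\cap W_{n}\neq\emptyset$.
\end{prop}
\begin{proof}
Apply \cite[Theorem 4.1]{PZ78} to each coordinate.
\end{proof}

\begin{lem}\label{sametopology}
Let $E_{1},\dots,E_{n}$ be local extensions which induce the same topology on $K$. Then one of the following holds:
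\begin{itemize}
\item[(a)] The $E_{i}$ are real closures of $K$ at one and the same archimedean ordering.
\item[(b)] There is a nontrivial valuation $v$ on $K$ such that, for every nontrivial coarsening $w$ of $v$, the field $K_{w}^{h}$ embeds over $K$ into each $E_{i}$.
\end{itemize}
\end{lem}
\begin{proof}
In a nonarchimedean real closed field, the convex hull of $\mathbb{Z}$ is a nontrivial henselian valuation ring which induces the order topology. We may thus assume that each $E_{i}$ is either henselian or archimedean real closed. Consider the set of $x\in K$ such that $x^{j}\to 0$ for $j\to\infty$. For a valuation topology, this set is closed under addition. For an archimedean ordering it is the interval $(-1,1)$, which is not closed under addition and which determines the ordering. Hence (a) holds if some $E_{i}$ is archimedean.

Otherwise the valuations of the $E_{i}$ restrict to valuations on $K$ which have a common nontrivial coarsening $v$, by \cite[Theorem 2.3.4]{EP}. Every coarsening $w$ of $v$ extends to a coarsening of the valuation of $E_{i}$, which is henselian. This gives (b).
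\end{proof}

The next lemma and its proof are essentially due to B.~Heinemann \cite[Theorem 1.1]{He85}.

\begin{lem}\label{dense}
Let $E_{1},\dots,E_{n}$ be local extensions which induce distinct topologies on $K$. If $K=E_{1}\cap\dots\cap E_{n}$, then $K$ is dense in each $E_{i}$.
\end{lem}
\begin{proof}
Let $U\subseteq E_{1}$ be open, let $a\in U$ and set $d=[K(a):K]$. Among the monic polynomials of degree $d$ over $K$, let $W_{1}$ be the set of those with a simple root in $U$, and for $i\geq 2$ let $W_{i}$ be the set of those with $d$ distinct roots in $E_{i}$. By Proposition~\ref{implicit}, each $W_{i}$ is open for the topology induced by $E_{i}$. The set $W_{1}$ contains the minimal polynomial of $a$, and the other sets are nonempty because $K$ is infinite. By Proposition~\ref{stone}, some polynomial lies in all $W_{i}$. It has a root in $U$, and this root lies in every $E_{i}$, hence in $K$.
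\end{proof}

\section{The local-global principle}

Let $X$ be a smooth geometrically integral variety of dimension $e\geq 1$ over a field $K_{0}$. As $K_{0}(X)/K_{0}$ is regular, every nonempty open subvariety of $X$ contains a nonempty open subvariety which can be written in the form
\begin{equation}\label{chart}
X_{0}=\{x\in\mathbb{A}^{e+1}\mid f(x)=0,\ g(x)\neq 0\},
\end{equation}
where $f$ and $g$ are polynomials over $K_{0}$ and $f$ is absolutely irreducible. We fix such an $X_{0}$ and set
$$d=\deg f\qquad\text{and}\qquad\gamma=\tfrac{1}{2}(d-1)(d-2).$$

Let $r\geq d$ be an integer and let $E$ be an extension of $K_{0}$. We denote by $M_{r}(E)$ the finite-dimensional vector space of all tuples $m=(a,b,c,h)$, where $a,b,c\in E^{e+1}$ and $h\in E[S,T]$ has degree at most $r$. For such a tuple, we set $\lambda_{m}(S,T)=a+Sb+Tc$ and $f_{m}=f\circ\lambda_{m}$, and we denote by $J_{m}$ the Jacobian determinant of $(f_{m},h)$ with respect to $(S,T)$. Let
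$$Z_{E}(m)=\{z\in E^{2}\mid f_{m}(z)=h(z)=0,\ J_{m}(z)\neq 0\}.$$
Since $J_{m}$ vanishes at the zeros of any common factor of $f_{m}$ and $h$, B\'ezout's theorem gives
\begin{equation}\label{bezout}
|Z_{E}(m)|\leq rd.
\end{equation}
For a subset $U$ of $X_{0}(E)$, we set
\begin{align*}
Z_{E}(m,U)&=\{z\in Z_{E}(m)\mid\lambda_{m}(z)\in U\},\\
W_{r}(E,U)&=\{m\in M_{r}(E)\mid |Z_{E}(m,U)|\geq rd-2\gamma\},
\end{align*}
and we abbreviate $W_{r}(E)=W_{r}(E,X_{0}(E))$. Note that $\gamma$ does not depend on $r$.

\begin{prop}\label{manyzeros}
Let $E$ be an extension of $K_{0}$ which is real closed or carries a nontrivial henselian valuation. Let $U\subseteq X_{0}(E)$ be nonempty and open. Then $W_{r}(E,U)$ is a nonempty open subset of $M_{r}(E)$ for every $r\geq d$.
\end{prop}
\begin{proof}
The variety of pairs $(m,z)$ with $f_{m}(z)=h(z)=0$ and $J_{m}(z)g(\lambda_{m}(z))\neq 0$ is \'etale over the affine space of all $m$. By Proposition~\ref{implicit}, every element of $Z_{E}(m,U)$ thus extends to a continuous function $m'\mapsto z(m')\in Z_{E}(m',U)$ on a neighbourhood of $m$. Distinct elements remain distinct on a smaller neighbourhood. Hence $W_{r}(E,U)$ is open.

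Choose $a_{0}\in U$. Since $X_{0}$ is smooth, there exists $b_{0}\in E^{e+1}$ such that $0$ is a simple root of $f(a_{0}+Sb_{0})$. For all $(a,b)$ close to $(a_{0},b_{0})$, the polynomial $f(a+Sb)$ has a simple root $s\in E$ with $a+sb\in U$. By Bertini's theorem \cite[Section I.6]{Jou83}, the polynomial $\varphi=f(a+Sb+Tc)$ is absolutely irreducible of degree $d$ for all $(a,b,c)$ in a nonempty Zariski open set. We may therefore fix $a,b,c\in E^{e+1}$ with both properties. The point $(s,0)$ is a smooth point of the curve $\varphi=0$. Hence this curve has infinitely many points $(s',t')\in E^{2}$ with $a+s'b+t'c\in U$. We choose $rd-\gamma$ of them.

In the space of polynomials of degree at most $r$ in $E[S,T]$, the multiples of $\varphi$ form a subspace of codimension
$$\binom{r+2}{2}-\binom{r-d+2}{2}=rd-\gamma+1.$$
So there is a polynomial $h$ of degree at most $r$ which vanishes at the chosen points and is not divisible by $\varphi$. The intersection multiplicities of the curves $\varphi=0$ and $h=0$ add up to at most $rd$. Therefore at most $\gamma$ of the chosen points have multiplicity greater than one. At the others, of which there are at least $rd-2\gamma$, the Jacobian determinant of $(\varphi,h)$ is nonzero. Thus $(a,b,c,h)\in W_{r}(E,U)$.
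\end{proof}

From now on, let $X$ and $X_{0}$ be defined over $K$.

\begin{prop}\label{pigeonhole}
Let $E_{1},\dots,E_{n}$ be subfields of $K^{s}$ with intersection $K$, and let $U_{i}\subseteq X_{0}(E_{i})$ for $1\leq i\leq n$. Let $r\geq d$ be such that $rd>2\gamma n$. If there exists $m\in M_{r}(K)$ which lies in $W_{r}(E_{i},U_{i})$ for every $i$, then there is a point of $X_{0}(K)$ which lies in every $U_{i}$.
\end{prop}
\begin{proof}
The sets $Z_{i}=Z_{E_{i}}(m,U_{i})$ are all contained in $Z=Z_{K^{s}}(m)$. We have $|Z_{i}|\geq rd-2\gamma$, and hence $|Z\setminus Z_{i}|\leq 2\gamma$ by \eqref{bezout}. It follows that
$$|Z_{1}\cap\dots\cap Z_{n}|\geq |Z_{1}|-2\gamma(n-1)\geq rd-2\gamma n>0.$$
An element $z$ of this intersection has its coordinates in $E_{1}\cap\dots\cap E_{n}=K$. Then $\lambda_{m}(z)$ is the required point.
\end{proof}

\begin{thm}\label{approximation}
Let $E_{1},\dots,E_{n}$ be local extensions which induce distinct topologies on $K$. Assume that $K=E_{1}\cap\dots\cap E_{n}$. Let $X$ be a smooth geometrically integral $K$-variety. Then $X(K)$ is dense in $X(E_{1})\times\dots\times X(E_{n})$. In particular, if $X(E_{i})\neq\emptyset$ for all $i$, then $X(K)\neq\emptyset$.
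\end{thm}
\begin{proof}
We may assume that $\dim X\geq 1$. Choose $X_{0}$ as in \eqref{chart} and $r\geq d$ with $rd>2\gamma n$. Let $U_{i}\subseteq X(E_{i})$ be nonempty open sets. By Proposition~\ref{implicit}, we may shrink them so that $U_{i}\subseteq X_{0}(E_{i})$. By Proposition~\ref{manyzeros} and Lemma~\ref{dense}, the set $M_{r}(K)\cap W_{r}(E_{i},U_{i})$ is nonempty and open for the topology induced by $E_{i}$. These $n$ sets have a common element by Proposition~\ref{stone}, and we conclude by Proposition~\ref{pigeonhole}.
\end{proof}

\begin{rem}
If $E_{1},\dots,E_{n}$ are local extensions of an arbitrary field $F$ which induce distinct topologies on $F$, then Theorem~\ref{approximation} applies to $\sigma_{1}(E_{1})\cap\dots\cap\sigma_{n}(E_{n})$ for \emph{every} choice of $\sigma_{1},\dots,\sigma_{n}\in G_{F}$. The hypothesis on the topologies cannot be dropped. Indeed, the field $\mathbb{R}(\!(t)\!)$ is the intersection of two of its real closures, and the projective cubic $x^{3}+ty^{3}+t^{2}z^{3}=0$ has points in both, but not in $\mathbb{R}(\!(t)\!)$.
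\end{rem}

Without that hypothesis, we have to work with henselizations in which $K$ need not be dense. We overcome this by passing to a step of rank one in the chain of coarsenings.

\begin{lem}\label{higherrank}
Assume that $X$ is proper, and let $r\geq d$. Let $v$ be a nontrivial valuation on $K$ such that $X(K_{w}^{h})\neq\emptyset$ for every nontrivial coarsening $w$ of $v$. Then $M_{r}(K)\cap W_{r}(K_{w}^{h})\neq\emptyset$ for some nontrivial coarsening $w$ of $v$.
\end{lem}
\begin{proof}
If $v$ has a coarsening $w$ of rank one, then $K$ is dense in $K_{w}^{h}$, and the statement follows from Propositions~\ref{implicit} and~\ref{manyzeros}.

Assume now that $v$ has no coarsening of rank one. Then $\Gamma_{v}$ is not generated by a single element as a convex subgroup. Let $K_{0}\subseteq K$ be a finitely generated field over which $X$, $f$, $g$ and the inclusion $X_{0}\subseteq X$ are defined. We regard $X$ and $X_{0}$ as varieties over $K_{0}$. The group $v(K_{0}^{\times})$ has finite rational rank, so its convex hull is generated by a single element. We choose $\delta\in\Gamma_{v}$ outside this convex hull. Let $\Delta$ be the largest convex subgroup not containing $\delta$, and let $\Delta'$ be the smallest one containing $\delta$. Let $w$ and $w'$ be the coarsenings of $v$ with value groups $\Gamma_{v}/\Delta$ and $\Gamma_{v}/\Delta'$. Both are nontrivial, and both are trivial on $K_{0}$. On $k=\kappa_{w'}$, the valuation $w$ induces a valuation of rank one with residue field $\kappa_{w}$. Let $k^{h}$ be the henselization of $k$ at this valuation, and set $E=K_{w}^{h}$.

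Since $X$ is proper and $X(E)\neq\emptyset$, we have $X(\kappa_{w})\neq\emptyset$. The valuation ring of $k^{h}$ is a henselian $K_{0}$-algebra with residue field $\kappa_{w}$. As $X$ is smooth, it follows that $X(k^{h})\neq\emptyset$, whereby $X_{0}(k^{h})\neq\emptyset$. Since $k$ is dense in $k^{h}$, Proposition~\ref{manyzeros} yields an element $\overline{m}\in M_{r}(k)\cap W_{r}(k^{h})$. Let $m=(a,b,c,h)\in M_{r}(K)$ be a lift of $\overline{m}$ with coordinates in $\mathcal{O}_{w'}$.

The valuation of $E$ has a coarsening $u$ which extends $w'$. Both $u$ and the induced valuation on $\kappa_{u}$ are henselian. Hence we may regard $k^{h}$ as a subfield of $\kappa_{u}$. By Hensel's lemma in two variables, every element of $Z_{k^{h}}(\overline{m},X_{0}(k^{h}))$ lifts to a common zero $z\in\mathcal{O}_{u}^{2}$ of $f_{m}$ and $h$, and $J_{m}(z)$ and $g(\lambda_{m}(z))$ are units of $\mathcal{O}_{u}$. Therefore $m\in W_{r}(E)$.
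\end{proof}

\begin{thm}\label{hasse}
Assume that $K$ is the intersection of finitely many local extensions. Let $X$ be a smooth proper geometrically integral $K$-variety which has a point in every henselization and in every real closure of $K$. Then $X(K)$ is Zariski dense in $X$. In characteristic zero, the properness of $X$ can be omitted.
\end{thm}
\begin{proof}
Write $K=E_{1}\cap\dots\cap E_{n}$. We may assume that $\dim X\geq 1$, and it suffices to show that $X_{0}(K)\neq\emptyset$ for every $X_{0}$ as in \eqref{chart}. Choose $r\geq d$ with $rd>2\gamma n$.

Let $\tau$ be one of the topologies induced on $K$ by $E_{1},\dots,E_{n}$, and let $I$ be the set of indices $i$ such that $E_{i}$ induces $\tau$. We claim that the set
$$W_{\tau}=M_{r}(K)\cap\bigcap_{i\in I}W_{r}(E_{i})$$
is nonempty. We apply Lemma~\ref{sametopology} to the fields $E_{i}$ with $i\in I$. In case (a), let $E$ be one of them. Then $K$ is dense in $E$, so there exists $m\in M_{r}(K)\cap W_{r}(E)$ by Propositions~\ref{implicit} and~\ref{manyzeros}. In case (b), Lemma~\ref{higherrank} provides such an $m$ for $E=K_{w}^{h}$, where $w$ is a suitable nontrivial coarsening of $v$. In both cases there is a $K$-embedding $E\to E_{i}$ for every $i\in I$. It maps $Z_{E}(m,X_{0}(E))$ injectively into $Z_{E_{i}}(m,X_{0}(E_{i}))$. Hence $m\in W_{\tau}$, which proves the claim.

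By Proposition~\ref{manyzeros}, the set $W_{\tau}$ is $\tau$-open. So the finitely many sets $W_{\tau}$ have a common element by Proposition~\ref{stone}, and Proposition~\ref{pigeonhole} gives $X_{0}(K)\neq\emptyset$.

In characteristic zero, a smooth variety has a smooth compactification by Hironaka's theorem, and we apply the first statement to it.
\end{proof}

\begin{cor}
Let $E_{1},\dots,E_{n}$ be henselian local extensions which induce distinct topologies on $K$, and assume that $K=E_{1}\cap\dots\cap E_{n}$. Then an epimorphism from a profinite group onto $G_{K}$ splits if it splits over each $G_{E_{i}}$.
\end{cor}
\begin{proof}
The $E_{i}$ are henselizations of $K$ at independent valuations, by \cite[Theorem 1.1]{He85}. By \cite[Theorem 2]{Ko02}, the statement holds for any such family of henselizations, provided that every geometrically integral $K$-variety with a smooth point in each of them has a $K$-point. This condition is satisfied by Theorem~\ref{approximation}.
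\end{proof}

L.~van den Dries \cite{vdD78} characterized the existentially closed fields with $n$ orderings by means of a condition on polynomials in several variables. It can be replaced by a condition on algebraic extensions.

\begin{cor}
A field $K$ with orderings $P_{1},\dots,P_{n}$ is existentially closed among the fields with $n$ orderings if and only if the $P_{i}$ induce distinct topologies and there is no proper algebraic extension of $K$ to which they all extend.
\end{cor}
\begin{proof}
The two conditions are necessary by \cite{vdD78}. Assume that they hold, and let $R_{i}\subseteq K^{s}$ be a real closure at $P_{i}$. Then $K=R_{1}\cap\dots\cap R_{n}$. Let $(L,Q_{1},\dots,Q_{n})$ be a finitely generated extension of $(K,P_{1},\dots,P_{n})$ and let $a_{1},\dots,a_{l}\in L^{\times}$. Since $K$ is algebraically closed in $L$, we have $L=K(X)$ for a smooth affine geometrically integral $K$-variety $X$ on which the $a_{j}$ are invertible functions. The set of points of $X(R_{i})$ at which every $a_{j}$ has the sign given by $Q_{i}$ is open, and it is nonempty by Tarski's transfer principle. By Theorem~\ref{approximation}, some $K$-point lies in all these sets. Evaluation at this point preserves the polynomial relations over $K$ between the $a_{j}$, as well as their signs at all $n$ orderings. Hence $K$ is existentially closed in $L$.
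\end{proof}

The following example shows that Theorem~\ref{hasse} fails for infinite intersections, and that the theorem on totally split points does not extend to arbitrary discrete valuations.

\begin{ex}\label{counter}
Let $C\colon F=0$ be a smooth plane quartic over $\mathbb{R}$ without real points and without nontrivial automorphisms. A general positive definite form $F$ has these properties. Let $G$ be the ternary quartic form with indeterminate coefficients, and let $k$ be the field generated by these coefficients over $\mathbb{R}(C)$. Then $k$ is nonreal. Since $C$ has genus $3$, its $k$-points correspond to the $\mathbb{R}$-morphisms $C\to C$. So $C(k)$ consists of the single point $P$ given by the identity. Let $H$ be a line section of $C$. The class of $4P-H$ in $\mathrm{Pic}(C_{k})$ has infinite order, because the morphism $Q\mapsto[4Q-H]$ from $C$ to its Jacobian is not constant. The divisor of $G$ on $C_{k}$ is the generic fibre of an integral incidence variety. Hence it is a single closed point $B$ of degree $16$, and $B\sim 4H$.

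Let $E$ be a $t$-adic henselization of $k(t)$ and let $K$ be the intersection of all its conjugates over $k(t)$. Let $X$ be the smooth plane quartic $F+tG=0$. The point $P$ lifts to $X(E)$. Consider a nontrivial valuation $w$ on $K$. If $w$ induces the $t$-adic topology on $k(t)$, then $K_{w}^{h}$ contains a conjugate of $E$. Otherwise, by Proposition~\ref{stone}, every monic polynomial over $k(t)$ can be $w$-adically approximated by one which splits in $E$, and hence in $K$. In this case $K_{w}^{h}$ is algebraically closed by Krasner's lemma. Thus $X$ has a point in every henselization of $K$.

Suppose that $X(K)\neq\emptyset$. Then $X$ has a point over a finite extension $k(Y)\subseteq K$ of $k(t)$, where $Y$ is a smooth projective curve over $k$. The function $t$ has $n=[k(Y):k(t)]$ zeros on $Y$, all simple and $k$-rational. The point defines a morphism $\psi\colon Y\to\mathbb{P}^{2}_{k}$ with $\psi^{*}F=-t\,\psi^{*}G$. Every zero of $t$ is mapped into $C(k)=\{P\}$. As $G(P)\neq 0$, the sections $\psi^{*}G$ and $\psi^{*}F$ are nonzero, and $\psi$ is not constant. Moreover, the zeros of $t$ are simple zeros of $\psi^{*}F$, and all other zeros of $\psi^{*}F$ are mapped to $B$. Hence the plane curve $\psi_{*}Y$ cuts out on $C_{k}$ a divisor $nP+lB$ with $l\geq 0$. It follows that $nP\sim jH$ for some integer $j$. Then $n=4j$ and $j(4P-H)\sim 0$, which is a contradiction. Therefore $X(K)=\emptyset$.
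\end{ex}

\section{Hereditarily pythagorean fields}

For a real field $K$, we set $A_{K}=G_{K(\sqrt{-1})}$. This group is torsion-free by the Artin--Schreier theorem. By \cite[Chap.~III, Theorem 1]{Be78}, the field $K$ is hereditarily pythagorean if and only if $A_{K}$ is abelian. In this case every $\sigma\in G_{K}\setminus A_{K}$ is an involution, so that $\sigma a\sigma=a^{-1}$ for all $a\in A_{K}$. Furthermore, a field with a henselian valuation is hereditarily pythagorean if and only if its residue field is; see \cite{Br76} or \cite[Section 6]{BDGMZ}.

A field of characteristic zero is \emph{pseudo real closed} if every smooth geometrically integral variety over it which has a point in every real closure has a rational point. A nonreal field with this property is \emph{pseudo algebraically closed}. Algebraic extensions of pseudo real closed fields are pseudo real closed \cite[Theorem 3.1]{Pr81}. A pseudo algebraically closed field has a projective absolute Galois group, and its henselizations are separably closed \cite[Theorem 11.6.2, Corollary 11.5.5]{FJ}.

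We denote by $\mathcal{P}$ the class of real pseudo real closed fields $k$ for which $A_{k}$ is procyclic. It contains the real closed fields.

\begin{prop}\label{nonhenselian}
Let $k$ be a hereditarily pythagorean field which carries no nontrivial henselian valuation. Then $k\in\mathcal{P}$.
\end{prop}
\begin{proof}
Let $D\subseteq G_{k}$ be the decomposition group of a nontrivial valuation on $k^{s}$. We claim that $D\cap A_{k}=1$. Every subgroup of $A_{k}$ is normal in $G_{k}$. So the fixed field $N$ of $D\cap A_{k}$ is a Galois extension of $k$, and it carries a nontrivial henselian valuation. Suppose that $N\neq k^{s}$. Then the canonical henselian valuation ring of $N$ is nontrivial \cite[Section 4.4]{EP}. Being invariant under $\mathrm{Gal}(N/k)$, it is the only extension to $N$ of its restriction to $k$. This restriction is therefore henselian and nontrivial, contrary to the hypothesis. The claim follows.

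Hence $|D|\leq 2$, and every henselization of an algebraic extension of $k$ is real closed or algebraically closed. Fix $\sigma\in G_{k}\setminus A_{k}$. Let $a_{1},\dots,a_{l}\in A_{k}$ and let $L$ be the fixed field of $\sigma,a_{1},\dots,a_{l}$. Then $L$ is the intersection of the real closed fixed fields of the involutions $\sigma,\sigma a_{1},\dots,\sigma a_{l}$. By Theorem~\ref{hasse}, the field $L$ is pseudo real closed. Thus $L(\sqrt{-1})$ is pseudo algebraically closed, and the group $A_{L}=\langle a_{1},\dots,a_{l}\rangle$ is projective. Its Sylow subgroups are free pro-$p$ groups and abelian, so $A_{L}$ is procyclic.

It follows that every finite quotient of $A_{k}$ is cyclic, that is, $A_{k}$ is procyclic. Taking for $a_{1}$ a generator of $A_{k}$, we obtain $L=k$. Therefore $k\in\mathcal{P}$.
\end{proof}

\begin{thm}\label{structure}
A field is hereditarily pythagorean if and only if it carries a henselian valuation, possibly trivial, whose residue field belongs to $\mathcal{P}$.
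\end{thm}
\begin{proof}
The condition is sufficient by the facts recalled above. Conversely, let $K$ be hereditarily pythagorean. The henselian valuation rings of $K$ are convex for a fixed ordering, so they form a chain. Their intersection $\mathcal{O}$ is a valuation ring whose maximal ideal $\mathfrak{m}$ is the union of their maximal ideals. Hence every polynomial $X^{l}+X^{l-1}+c_{l-2}X^{l-2}+\dots+c_{0}$ with $c_{0},\dots,c_{l-2}\in\mathfrak{m}$ has a root in $K$, and $\mathcal{O}$ is henselian by \cite[Theorem 4.1.3]{EP}. Its residue field is hereditarily pythagorean, and it carries no nontrivial henselian valuation by the minimality of $\mathcal{O}$. We conclude by Proposition~\ref{nonhenselian}.
\end{proof}

We now study the elementary theory of $\mathcal{P}$ in the language of rings, following the method of \cite{Ja82} and \cite[Chapter 20]{FJ}.

\begin{lem}\label{axioms}
A real field $k$ belongs to $\mathcal{P}$ if and only if $A_{k}$ is abelian and $k(\sqrt{-1})$ is pseudo algebraically closed. In particular, $\mathcal{P}$ is recursively axiomatizable.
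\end{lem}
\begin{proof}
The conditions are clearly necessary. Assume that they hold. If $k$ carries a nontrivial henselian valuation, then so does $k(\sqrt{-1})$, which is therefore algebraically closed, and $k$ is real closed. Otherwise Proposition~\ref{nonhenselian} applies. In both cases $k\in\mathcal{P}$.

The field $k(\sqrt{-1})$ is uniformly interpretable in $k$. Being real, being pseudo algebraically closed \cite[Section 11.3]{FJ}, and having only abelian Galois extensions of each given degree are expressed by recursive sets of sentences.
\end{proof}

For $k\in\mathcal{P}$, let $S(k)$ be the set of primes $p$ such that $k(\sqrt{-1})$ has an extension of degree $p$. Then $A_{k}\simeq\prod_{p\in S(k)}\mathbb{Z}_{p}$. We fix an embedding of $\overline{\mathbb{Q}}$ into $k^{s}$.

\begin{prop}\label{equivalence}
Let $k,k'\in\mathcal{P}$ be such that $S(k)=S(k')$ and $k\cap\overline{\mathbb{Q}}\simeq k'\cap\overline{\mathbb{Q}}$. Then $k$ and $k'$ are elementarily equivalent.
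\end{prop}
\begin{proof}
We may assume that $k\cap\overline{\mathbb{Q}}=k'\cap\overline{\mathbb{Q}}$, and we call this field $k_{0}$. By the elementary equivalence theorem \cite[Section 1]{Ja88}, two pseudo real closed fields containing $k_{0}$ are elementarily equivalent if there is an isomorphism between their absolute Galois groups which commutes with the restriction maps to $G_{k_{0}}$.

In our case both restriction maps are surjective, and the preimages of $A_{k_{0}}$ are $A_{k}$ and $A_{k'}$. Let $p\in S(k)$. Since $A_{k_{0}}$ is torsion-free, its $p$-Sylow subgroup is either trivial or the isomorphic image of the $p$-Sylow subgroups of both $A_{k}$ and $A_{k'}$. Hence there is an isomorphism $A_{k}\to A_{k'}$ which commutes with restriction. Choose $\sigma\in G_{k}\setminus A_{k}$ and $\sigma'\in G_{k'}\setminus A_{k'}$ with the same image in $G_{k_{0}}$. Both are involutions which act by inversion. So $\sigma\mapsto\sigma'$ extends our isomorphism to the required isomorphism $G_{k}\to G_{k'}$.
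\end{proof}

For a Galois extension $L/\mathbb{Q}$, we call the restrictions to $L$ of the involutions of $G_{\mathbb{Q}}$ the \emph{complex conjugations} of $L$.

\begin{lem}\label{realization}
Let $L/\mathbb{Q}$ be a finite Galois extension and let $s,t$ be complex conjugations of $L$. Let $S$ be a finite set of primes containing the prime divisors of the order of $st$. Then there exists $k\in\mathcal{P}$, which is an intersection of two real closures of $\mathbb{Q}$, such that $S(k)=S$ and $k\cap L$ is the fixed field of $\langle s,t\rangle$.
\end{lem}
\begin{proof}
Let $N=4\prod_{p\in S}p$ and let $\zeta$ be a primitive $N$th root of unity. Let $q$ be a prime which is unramified in $L(\zeta)$ and let $\theta$ be an $N$th root of $q$. By Eisenstein's criterion, there exists $\rho\in G_{L(\zeta)}$ with $\rho(\theta)=\zeta\theta$. Let $\sigma,\tau\in G_{\mathbb{Q}}$ be involutions extending $s$ and $t$. Both map $\zeta$ to $\zeta^{-1}$. Write $\sigma(\theta)=\zeta^{\mu}\theta$ and $\tau(\theta)=\zeta^{\nu}\theta$.

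For $j\in\mathbb{Z}$, the involution $\tau_{j}=\rho^{j}\tau\rho^{-j}$ also extends $t$. The product $\sigma\tau_{j}$ fixes $\zeta$ and maps $\theta$ to $\zeta^{\mu-\nu-2j}\theta$. We choose $j$ such that $\mu-\nu-2j\in\{1,2\}$. Then the restriction of $\sigma\tau_{j}$ to $\mathbb{Q}(\zeta,\theta)$ has order $N$ or $N/2$, which is divisible by every $p\in S$. The procyclic group $\langle\sigma\tau_{j}\rangle$ fixes $\sqrt{-1}$, so it is torsion-free, and $\sigma$ acts on it by inversion. Let $a$ be the projection of $\sigma\tau_{j}$ to the product of the $p$-Sylow subgroups of this group for $p\in S$. Then $\langle a\rangle\simeq\prod_{p\in S}\mathbb{Z}_{p}$ and $a|_{L}=st$.

Let $k$ be the intersection of the fixed fields of the involutions $\sigma$ and $\sigma a$. Then $k\cap L$ is the fixed field of $\langle s,t\rangle$, and $A_{k}=\langle a\rangle$. In particular $k$ is hereditarily pythagorean. As $k$ has an archimedean ordering, it carries no nontrivial henselian valuation. Hence $k\in\mathcal{P}$ by Proposition~\ref{nonhenselian}, and $S(k)=S$.
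\end{proof}

\begin{prop}\label{residuedecidable}
The theory of $\mathcal{P}$ is decidable. A sentence which holds in some member of $\mathcal{P}$ holds in one which is an intersection of two real closures of $\mathbb{Q}$.
\end{prop}
\begin{proof}
Call a sentence \emph{basic} if it states that a given nonconstant polynomial $f\in\mathbb{Z}[X]$ has a root in $k$, or that a given prime belongs to $S(k)$. Two algebraic extensions of $\mathbb{Q}$ in which the same polynomials over $\mathbb{Z}$ have a root are isomorphic \cite[Lemma 20.6.3]{FJ}. By Proposition~\ref{equivalence}, two members of $\mathcal{P}$ satisfying the same basic sentences are thus elementarily equivalent. By compactness, every sentence is equivalent in $\mathcal{P}$ to a boolean combination $\beta$ of basic sentences. By Lemma~\ref{axioms}, such a $\beta$ can be found by enumerating proofs. It remains to decide whether $\beta$ holds in some $k\in\mathcal{P}$.

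Let $L$ be the splitting field over $\mathbb{Q}$ of the polynomials occurring in $\beta$. Let $\Sigma$ be the finite set of primes which occur in $\beta$ or divide $[L:\mathbb{Q}]$. Call a triple $(s,t,S)$ \emph{admissible} if $s,t$ are complex conjugations of $L$ and $S$ is a subset of $\Sigma$ containing the prime divisors of the order of $st$. An admissible triple assigns a truth value to $\beta$: we look for roots in the fixed field of $\langle s,t\rangle$, and we read $S$ for $S(k)$. The finitely many admissible triples and these truth values can be computed.

Let $k\in\mathcal{P}$. The group $G_{k}$ is generated by two involutions $\sigma,\tau$ whose product generates $A_{k}$. The triple $(\sigma|_{L},\tau|_{L},S(k)\cap\Sigma)$ is admissible and assigns to $\beta$ its truth value in $k$. Conversely, by Lemma~\ref{realization}, the value assigned by any admissible triple is the truth value of $\beta$ in a member of $\mathcal{P}$ which is an intersection of two real closures of $\mathbb{Q}$. Both statements follow.
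\end{proof}

For a field $k$ and an ordered abelian group $\Gamma$, possibly trivial, let $k(\!(\Gamma)\!)$ denote the field of Hahn series. It carries a henselian valuation with residue field $k$ and value group $\Gamma$.

\begin{thm}\label{decidable}
The theory of hereditarily pythagorean fields and the theory of hereditarily euclidean fields are decidable. A sentence holds in all hereditarily pythagorean fields if and only if it holds in $(R_{1}\cap R_{2})(\!(\Gamma)\!)$ for all real closures $R_{1},R_{2}\subseteq\overline{\mathbb{Q}}$ of $\mathbb{Q}$ and all ordered abelian groups $\Gamma$.
\end{thm}
\begin{proof}
By the Ax--Kochen--Ershov theorem \cite[Section 4.6]{PD11}, the theory of a henselian valued field of residue characteristic zero is determined by the theories of its residue field and of its value group. Let $\chi$ be a sentence in the language of rings. By compactness, $\chi$ is equivalent in such valued fields to a finite disjunction of sentences $\varphi_{j}\wedge\psi_{j}$, where $\varphi_{j}$ refers only to the residue field and $\psi_{j}$ only to the value group. Such a disjunction can be found by enumerating proofs.

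By Theorem~\ref{structure}, if $\chi$ holds in some hereditarily pythagorean field, then there is an index $j$ such that $\varphi_{j}$ holds in some $k\in\mathcal{P}$ and $\psi_{j}$ holds in some ordered abelian group $\Gamma$. Conversely, in this case $\chi$ holds in the hereditarily pythagorean field $k(\!(\Gamma)\!)$. The condition on $\varphi_{j}$ is decidable by Proposition~\ref{residuedecidable}. The condition on $\psi_{j}$ is decidable because the theory of ordered abelian groups is decidable, by a theorem of Yu.~Gurevich \cite{Gu64}. Hence the theory of hereditarily pythagorean fields is decidable.

By Proposition~\ref{residuedecidable}, we may take $k=R_{1}\cap R_{2}$ above. Every field of this form is hereditarily pythagorean, since $A_{k}$ is generated by the product of two involutions. Applying this to the negation of a given sentence, we obtain the last statement.

Finally, a hereditarily pythagorean field $K$ is euclidean if and only if it has a single quadratic extension, that is, if and only if the $2$-Sylow subgroup of $A_{K}$ is trivial. This condition passes to finite real extensions. The hereditarily euclidean fields are therefore the hereditarily pythagorean fields satisfying the sentence $\forall x\,\exists y\,(x=y^{2}\vee -x=y^{2})$, and their theory is decidable as well.
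\end{proof}

A field which is the intersection of two of its real closures is hereditarily pythagorean. For three or more real closures, Theorem~\ref{hasse} still applies, but we have no description of the henselizations which can occur.

\begin{qu}
Let $n\geq 3$. Is the theory of the fields which are intersections of $n$ of their real closures decidable?
\end{qu}

\end{document}
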